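\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prep}{\mathbf{Prep}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[IFS attractors with overlaps]{On symmetries and generating systems of IFS attractors with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
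Let $A$ be the attractor of a holomorphic iterated function system (IFS) in the plane. Assuming no separation condition, we prove that $A$ has finitely many irredundant generating IFS of each size on each domain if and only if no open part of $A$ is a product with an interval in a holomorphic chart. The same condition characterizes the finiteness of non-trivial families of symmetries. This answers a question of Levin. We also extend Levin's criterion for two IFS to share an attractor, from two strongly separated systems to one weakly separated and one arbitrary system. Examples show that the extended criterion fails if no separation is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A finite family of contractions of a complete metric space is called an iterated function system (IFS). Exactly one non-empty compact set, the attractor, equals the union of its images under these maps \cite{Hu}. Different systems may have the same attractor. We ask how many they are and how they are related, when the maps are holomorphic and their images may overlap.

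For similitudes such questions were studied by Feng and Wang \cite{FW}, by Elekes, Keleti and M\'ath\'e \cite{EKM} and by Deng and Lau \cite{DL}. The separation properties of two generating systems are compared in \cite{FRX} and in the recent paper \cite{Ma}. These works assume the strong separation condition (SSC) or the open set condition (OSC). With overlaps, the generating systems are known for some special families \cite{DKY,KY}.

The closest earlier work is Levin's paper \cite{Le}, which carries methods developed for Julia sets \cite{Le90,LP} over to holomorphic IFS. We quote it in the numbering of the arXiv version. Its results fall into three groups.
\begin{itemize}
\item A non-laminar compact set has only finite non-trivial families of symmetries, provided that it is \emph{J-like}, that is, attracting fixed points of its symmetries are dense in it (Theorem 2.3). Attractors are shown to be J-like under separation conditions.
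\item Only finitely many IFS of bounded size share an attractor, provided that they are separated in a \emph{uniform} way (Theorem 3.4, Corollary 3.6). Levin asks whether the SSC and the bound on the size would be enough, and expects that they would not.
\item Two IFS which both satisfy the SSC share an attractor if and only if they satisfy certain functional equations (Theorem 3.8, the central result there).
\end{itemize}

Our first main result, Theorem \ref{t-finite}, removes all separation hypotheses from the first two groups and shows that what remains is necessary. For an \emph{arbitrary} attractor, non-laminarity, finiteness of the non-trivial families of symmetries, and finiteness of the irredundant generating systems of bounded size are equivalent. In particular, Levin's question has a positive answer (Corollary \ref{c-finite}). As far as we know, this finiteness is new even for self-similar Cantor sets of the line with overlaps. The laminar attractors are listed in Theorem \ref{t-lam}.

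Our second main result, Theorem \ref{t-crit}, gives the functional equations when one system satisfies the weak separation condition (WSC), which is weaker than the OSC, and the other is arbitrary. The attractor may be connected, but has to be non-laminar. Theorem \ref{t-germ} relates the multipliers of the two systems, with a bound which depends on the first system alone.

One would like to drop the WSC as well. Theorem \ref{t-ex} shows that this is impossible: without it the finite system of equations, the equality of the sets of preperiodic points and the relation between multipliers can all fail. One implication is left open, see Remark \ref{r-open}.

The proof in \cite{Le} magnifies a symmetry by means of a contracting symmetry. With overlaps the maps of an IFS need not be symmetries, so we argue differently. A holomorphic map at distance $e^{-N}$ from the identity has $O(N)$ fixed points. Hence it is almost a translation on many discs whose radius is a \emph{power} of $1/N$, while its step is \emph{exponentially} small. If two of these translations point in different directions, a covering argument produces interior points of the attractor. Otherwise the orbits converge to parallel segments.

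Several ingredients are borrowed. Obtaining flows from maps close to the identity is a standard device \cite{Le90,LR}. The covering argument is that of a blender \cite{BD}; see \cite{CDFG,Du} for holomorphic versions. Lemma \ref{l-window} uses the maximality argument of \cite{Sc,PRSS}. Theorem \ref{t-semi} is related to the fact that failure of the WSC creates segments in weak tangents \cite{FHOR,AKT,Ga}. Commuting generators, which appear in our first example, were studied in \cite{KT}.

\medskip
{\bf Notation.}
\begin{itemize}
\item $B(x,r)$ is an open disc and $\D_r=B(0,r)$. A domain is a connected open set. Univalent means holomorphic and injective.
\item Composition is written as a product, and $h^n$ is the $n$-th iterate.
\item $\|e\|=\diam e(K)$, where $K$ is the compact set under discussion.
\item $c,C$ are positive constants which may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.
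\item Rectangles and squares are open, with sides parallel to the axes. The height of a point $z$ is $\im z$.
\end{itemize}

\section{Local symmetries of self-embedded compacta}

\begin{definition}
Let $K\subset\C$ be compact and let $D$ be a domain meeting $K$. A holomorphic map $h:D\to\C$ is a \emph{local embedding} of $K$ if $h(K\cap D)\subset K$. It is a \emph{symmetry} if in addition $h^{-1}(K)\subset K$. As in \cite{Le}, a family of symmetries on $D$ is \emph{non-trivial} if it is normal and has no constant limit function.
\end{definition}

\begin{definition}
A \emph{box} of $K$ is a domain $W$ with a univalent map $\psi$ of $W$ onto a rectangle $I\times J$ such that $\psi(K\cap W)=I\times L$ for some non-empty $L\subset J$. We call $K$ \emph{laminar} if it has a box, and \emph{non-laminar} otherwise.
\end{definition}

Non-laminar has the same meaning as in \cite{Le}. A set with interior points is laminar, and a totally disconnected set is not. The following notion takes the place of J-like sets. It involves no symmetries.

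\begin{definition}
A compact set $K$ with at least two points is \emph{self-embedded} if there are a domain $\Omega\supset K$ and $c_0>0$ as follows. For all $x\in K$ and $0<r\le1$ there is a univalent map $\varphi:\Omega\to B(x,r)$ with $\varphi(K)\subset K$ and $\|\varphi\|\ge c_0r$. We call such a map an \emph{$(x,r)$-copy}.
\end{definition}

Such a set has no isolated points, and its image under a univalent map of $\Omega$ is again self-embedded. Our basic result is local.

\begin{theorem}\label{t-key}
Let $K$ be self-embedded, and let $B'\subset B$ be discs with a common centre in $K$. For $1\le j\le m$ and $n\ge1$, let $h_{j,n}:B\to\C$ be local embeddings of $K$, none of them the identity. Suppose that $h_{j,n}\to\id$ uniformly as $n\to\infty$ and that
\begin{equation}\label{cover}
K\cap B'\subset\bigcup_{j=1}^m h_{j,n}(K\cap B)\qquad\text{for all } n.
\end{equation}
Then $B$ contains a box of $K$.
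\end{theorem}

It has two consequences. The first has the conclusion of \cite[Theorem 2.3]{Le}. It does not contain that theorem, which also covers sets such as non-hyperbolic Julia sets.

\begin{theorem}\label{t-symm}
Let $K$ be self-embedded and let $U$ be a domain meeting $K$. Either every non-trivial family of symmetries of $K$ on $U$ is finite, or every open subset of $U$ which meets $K$ contains a box.
\end{theorem}

A finite cover is \emph{irredundant} if none of its members can be removed. Conformal means holomorphic or anti-holomorphic.

\begin{theorem}\label{t-covers}
Let $K$ be self-embedded and non-laminar. Let $V_1,\dots,V_m$ be domains such that each $K_i=K\cap V_i$ is non-empty and compact. Then there are only finitely many $m$-tuples of conformal injections $g_i:V_i\to\C$ such that $K=\bigcup_i g_i(K_i)$ and this cover is irredundant.
\end{theorem}

If the $V_i$ are the components of a neighbourhood of $K$, this gives the conclusion of \cite[Theorem 2.4]{Le} on conformal automorphisms.

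\section{Holomorphic IFS with a common attractor: preliminaries and main results}

\subsection{Holomorphic IFS}
Following \cite{Le}, a \emph{holomorphic IFS} $(F,\Omega)$ consists of a bounded domain $\Omega=\Omega_F$ and a finite family $F=\{f_j\}$ of univalent maps of $\Omega$ with $\overline{f_j(\Omega)}\subset\Omega$. These maps contract the hyperbolic metric. The attractor $A=A_F$ is assumed to have at least two points.

For a word $v=j_1\dots j_n$ put $f_v=f_{j_1}\cdots f_{j_n}$. Let $F^*$ be the set of all these maps, with the identity for the empty word. We have $\diam f_v(\Omega)\to0$ as the length of $v$ grows. Every $x\in A$ has a \emph{code}, that is, an infinite word such that $x\in f_v(A)$ for all its prefixes $v$. For non-empty $v$ let $\beta_v$ be the fixed point of $f_v$, and put
$$\Prep_F=\{f_u(\beta_v)\},\qquad \sigma(F)=\{f_v'(\beta_v)\},$$
where $u$ may be empty. The set $\Prep_F$ is countable and dense in $A$. For a second system $(G,\Omega_G)$ we write $g_w$, $G^*$ and so on.

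Let $\Sigma(r)$ be the set of non-empty words $v$ such that $\|f_v\|\le r$ and no shorter non-empty prefix of $v$ has this property. The distortion estimates of Subsection \ref{ss-koebe} give $\|f_{vj}\|\asymp\|f_v\|$ and $\diam f_{vj}(\Omega)\le C\|f_v\|$. Hence, for bounded $r$,
\begin{equation}\label{stop}
cr\le\|f_v\|\le r,\qquad \diam f_v(\Omega)\le Cr\qquad(v\in\Sigma(r)).
\end{equation}
Taking prefixes of a code, we obtain:

\begin{lemma}\label{l-copy}
Every attractor $A$ is self-embedded. Moreover, as an $(x,r)$-copy one can take a map $f_v$ with $x\in f_v(A)$.
\end{lemma}

\subsection{Separation conditions}
The SSC says that the sets $f_j(A)$ are disjoint. The OSC says that the sets $f_j(O)$ are disjoint subsets of $O$ for some non-empty open $O\subset\Omega$. We call $F$ \emph{irredundant} if the cover of $A$ by the sets $f_j(A)$ is irredundant. This is not a restriction on the attractor, since every IFS has an irredundant subsystem with the same attractor.

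\begin{definition}
A set $\mathcal E$ of univalent maps of $\Omega$ satisfies the \emph{WSC} if
$$\sup_{x\in\C,\ r>0}\#\{e\in\mathcal E:\ e(A)\cap B(x,r)\ne\emptyset,\ r\le\|e\|\le2r\}<\infty .$$
The IFS $F$ satisfies the WSC if $F^*$ does.
\end{definition}

Maps are counted here, not words, so exact overlaps are allowed. This is the condition of \cite{AKT}, which goes back to \cite{Ze,LNW}. It follows from the OSC by comparing areas. It implies a bound, depending on $C$, for the number of $e\in\mathcal E$ such that $e(A)$ meets $B(x,Cr)$ and $r/C\le\|e\|\le Cr$.

\subsection{Main results}
We begin with the results which need no separation.

\begin{theorem}\label{t-finite}
Let $A$ be the attractor of any holomorphic IFS $(F,\Omega)$. The following are equivalent.
\begin{enumerate}
\item $A$ is non-laminar.
\item Every non-trivial family of symmetries of $A$ is finite.
\item For every $m$ and every domain $V\supset A$, the irredundant holomorphic IFS $(G,\Omega_G)$ with $A_G=A$, $V\subset\Omega_G$ and $\#G\le m$ have only finitely many restrictions to $V$.
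\end{enumerate}
If $A$ is laminar, then for some $m$ there are uncountably many irredundant IFS $(G,\Omega)$ with $A_G=A$ and $\#G\le m$, and some of them have $\Prep_G\ne\Prep_F$.
\end{theorem}

Irredundancy cannot be omitted from (3), because any $f_v\ne\id$ can be added to $F$.

\begin{theorem}\label{t-lam}
The attractor $A$ of $(F,\Omega)$ is laminar if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $A$ has interior points.
\item[(b)] For some univalent map $\chi$ of $\Omega$, the set $\chi(A)$ lies in $\R$ and contains an interval.
\item[(c)] Some univalent map $\chi$ of $\Omega$ conjugates all $f_j$ to affine maps with real ratios, and $\chi(A)$ meets some rectangle $I\times J$ in a non-empty product $I\times L$.
\end{enumerate}
In particular, $A$ is non-laminar if it has empty interior and $\sigma(F)\not\subset\R$.
\end{theorem}

\begin{corollary}\label{c-finite}
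Let $m\ge2$.
\begin{enumerate}
\item Let $A$ be a Cantor set and $V\supset A$ a domain. The holomorphic IFS $(G,\Omega_G)$ with the SSC, $A_G=A$, $V\subset\Omega_G$ and $\#G\le m$ have finitely many restrictions to $V$.
\item A totally disconnected self-similar set in $\R$ or $\R^2$ with more than one point is generated by only finitely many irredundant systems of at most $m$ similitudes.
\end{enumerate}
\end{corollary}

Part (1) answers the question which follows \cite[Corollary 3.6]{Le}.

\begin{remark}
Theorem \ref{t-finite} contains \cite[Theorem 3.4]{Le}. The disjointness assumed there forces irredundancy. The other assumptions exclude boxes, because by \cite[Lemma 3.3]{Le} one box would be carried into every open set meeting $A$.
\end{remark}

We turn to relations between systems. Given $(F,\Omega)$, let
$$\cS=\{e:\Omega\to\Omega \text{ univalent}:\ e(A)\subset A\}.$$
This semigroup contains $F^*$. Its elements need not be symmetries, even for similitudes with the SSC \cite{Xi}.

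\begin{theorem}\label{t-semi}
Suppose that $F$ satisfies the WSC and that $A=A_F$ is non-laminar. Then:
\begin{enumerate}
\item there are no $e_n\ne\tilde e_n$ in $\cS$ such that $e_n^{-1}\tilde e_n\to\id$ uniformly on a disc centred at a point of $A$;
\item $\cS$ satisfies the WSC;
\item every holomorphic IFS with attractor $A$ satisfies the WSC.
\end{enumerate}
\end{theorem}

For subsets of the line of dimension less than one, (3) follows from \cite{AKT}. The next theorem extends \cite[Theorem 3.8 and Corollary 3.10]{Le}.

\begin{theorem}\label{t-crit}
Suppose that $(F,\Omega_F)$ satisfies the WSC and has a non-laminar attractor. Let $(G,\Omega_G)$ be any holomorphic IFS. The following are equivalent.
\begin{enumerate}
\item[(I)] $A_G=A_F$.
\item[(II)] There is a finite set $\cH$ of univalent maps $\Omega_F\to\Omega_G$ such that for every word $w$ we have $g_wH\in F^*$ for some $H\in\cH$. The same holds with $F$ and $G$ interchanged.
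\item[(III)] There is a finite collection $\mathcal C$ of non-empty finite sets of univalent maps $\Omega_F\to\Omega_G$ with two properties. First, some $S_0\in\mathcal C$ is contained in $F^*$. Second, for all $S\in\mathcal C$ and $g\in G$ there is $S'\in\mathcal C$ such that every $H'\in S'$ satisfies
\begin{equation}\label{step}
gH'=Hf_v\qquad\text{for some } H\in S \text{ and } f_v\in F^*.
\end{equation}
The same holds with $F$ and $G$ interchanged.
\item[(IV)] $\Prep_G=\Prep_F$.
\end{enumerate}
\end{theorem}

The maps $H$ which we construct have the form $g_w^{-1}f_v$. So (III) is a finite system of equations between the maps of $F$, $G$ and their inverses. If two words $w,w^k$ use the same $H$ in (II), then
$$f_vf_{v^k}^{-1}=g_wg_{w^k}^{-1}\qquad\text{on } g_{w^k}(H(\Omega_F)),$$
which is the equation of \cite[Theorem 3.8(II)]{Le}. By the last sentence of Theorem \ref{t-finite}, (I) fails to imply (IV) for every laminar attractor.

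\begin{theorem}\label{t-germ}
Suppose that $F$ satisfies the WSC and that $A=A_F$ is non-laminar. There is an integer $l_F$ with the following property. Let $p$ be a local embedding of $A$ near a point $\beta\in A$, with $p(\beta)=\beta$ and $0<|p'(\beta)|<1$. Then
$$p^l=f_vf_{\tilde v}f_v^{-1}\quad\text{near }\beta$$
for some $1\le l\le l_F$ and some words $v,\tilde v$. In particular, if $G$ is any holomorphic IFS with attractor $A$ and $\lambda\in\sigma(G)$, then $\lambda^l\in\sigma(F)$ for some $1\le l\le l_F$.
\end{theorem}

This extends \cite[Theorem 3.12, Corollaries 3.13 and 3.15]{Le}. There the SSC is assumed, $p$ is a symmetry, and the bound on $l$ depends also on $G$ or on the domain of $p$. For similitudes with the SSC, relations of this type go back to \cite{EKM}.

\begin{theorem}\label{t-ex}
For each of the following properties, there are holomorphic IFS $F$ and $G=F\cup\{p\}$ which have the same non-laminar attractor and this property.
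\begin{enumerate}
\item[(a)] The attractor is a Cantor set, and no positive power of the multiplier of $p$ belongs to $\sigma(F)$.
\item[(b)] All the maps are similitudes, and the fixed point of $p$ is not in $\Prep_F$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r-open}
Our proof that (III) implies (IV) uses no separation. So without the WSC, (I) implies neither (III) nor (IV), and Theorem \ref{t-germ} is false. We do not know whether (I) implies (II) for all non-laminar attractors. For similitudes this would give logarithmic commensurability of the ratios with arbitrary overlaps, a question close to the conjecture of Feng, Huang and Rao \cite{FHR,AHW}.
\end{remark}

\section{Tools from complex analysis}

\subsection{Distortion}\label{ss-koebe}
We use Koebe's theorems \cite{Go} in the following form. Let $K$ be a compact subset of a domain $\Omega$, with at least two points, and let $a\in K$. The univalent maps $e$ of $\Omega$ with $e(a)=0$ and $\|e\|=1$ form a compact family. Hence, for $z,z'$ in a fixed compact subset of $\Omega$ and all univalent $e$,
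$$|e(z)-e(z')|\asymp\|e\|\,|z-z'|,\qquad |e'(z)|\asymp\|e\|,\qquad |e''(z)|\le C\|e\|.$$
Also, $e(B(z,r))\supset B(e(z),r|e'(z)|/4)$ whenever $B(z,r)\subset\Omega$.

\subsection{Maps close to the identity}\label{ss-near}
Let $h=\id+X$ be holomorphic on $\D_4$, with $|X|\le1$ and $X\not\equiv0$. Fix $k\ge2$ and put
$$\eps=e^{-N}=\max_{|z|\le2}|X(z)|,\qquad \delta=N^{-k},\qquad Z=\{z:\ |z|\le3,\ X(z)=0\}.$$
We always assume that $N$ is large. Note that $\eps=o(\delta^j)$ for every $j$. A point $y$ is \emph{good} if $|y|\le1$ and $\dist(y,Z)\ge\delta$.

\begin{lemma}\label{l-near}
We have $\#Z\le CN$. If $y$ is good, then:
\begin{enumerate}
\item $|X'|\le\delta^{-2}|X|$ on $B(y,\delta/2)$, and $X=X(y)(1+O(\delta^3))$ on $B(y,4\delta^5)$;
\item if $j\ge0$ and $j|X(y)|\le2\delta^5$, then $h^j$ maps $B(y,\delta^5)$ univalently into $B(y,4\delta^5)$, and on $B(y,\delta^5)$
$$h^j(z)=z+jX(y)(1+O(\delta^3)),\qquad (h^j)'(z)=1+O(\delta^3).$$
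\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=PY$, where $P$ is the finite Blaschke product of $\D_4$ formed with the zeros in $Z$, counted with multiplicity. Then $|Y|\le1$. Let $z_0$ be a point of $\overline{\D}_2$ where $|X|=\eps$. At $z_0$ each factor of $P$ has modulus at most an absolute constant less than $1$, so $\deg P\le CN$.

The function $-\log|Y|$ is non-negative and harmonic on $\D_3$, and is at most $N$ at $z_0$. By Harnack's inequality, $|Y'/Y|\le CN$ on $\D_2$. Also $|P'/P|\le CN/\delta$ on $B(y,\delta/2)$. Since $CN\le1/\delta$, the first claim of (1) follows, and the second follows by integration.

The formula for $h^j$ follows from (1) by induction. Finally, $(h^j)'(z)=\prod_{i<j}(1+X'(h^iz))$ and $\sum_{i<j}|X'(h^iz)|=O(\delta^3)$. This gives the estimate of the derivative, and hence univalence on the disc.
\end{proof}

\subsection{Three elementary lemmas}

\begin{lemma}\label{l-avoid}
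Let $K$ be compact and let $\pi:K\to\C$ be $1$-Lipschitz. Suppose that $b>0$ and $\diam\pi(K\cap B(x,r))\ge br$ for all $x\in K$ and $r\le1$. There is $k_0=k_0(b)>0$ such that, for all such $x,r$ and every set $T$ of at most $M$ points, $M\ge2$, some $y\in K\cap B(x,r)$ satisfies $\dist(\pi(y),T)\ge rM^{-k_0}$.
\end{lemma}

\begin{proof}
Put $q=b/12\le1/6$. Choose $x',x''\in K\cap B(x,r/2)$ with $|\pi(x')-\pi(x'')|\ge br/3$. The discs $B(\pi(x'),qr)$ and $B(\pi(x''),qr)$ are disjoint and lie in $B(\pi(x),r)$. So one of them, say the first, contains at most half of the points of $T\cap B(\pi(x),r)$. Replace $(x,r)$ by $(x',qr)$ and repeat. After $\lfloor\log_2M\rfloor+1\le2\log_2M$ steps no point of $T$ is left.
\end{proof}

\begin{lemma}\label{l-blend}
Let $K$ be compact, $0\in K$ and $E\subset\D_1$. Suppose that $E$ is covered by sets $\Phi(E)$, where each $\Phi$ is a local embedding of $K$ on $\D_2$ with $|\Phi'|\le1/2$. Then $E\subset K$.
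\end{lemma}

\begin{proof}
A point of $K$ nearest to $z\in E$ lies in $\D_2$, so $\dist(\Phi(z),K)\le\frac12\dist(z,K)$. Hence $\sup_E\dist(\cdot,K)\le\frac12\sup_E\dist(\cdot,K)$.
\end{proof}

\begin{lemma}\label{l-affine}
Let $E$ be a union of non-degenerate horizontal segments in a rectangle $I\times J$, whose heights accumulate at a point of $J$. Let $H$ be holomorphic on $I\times J$, and suppose that $\im H(E)$ contains no interval. Then $H(z)=\alpha z+\beta$ with $\alpha\in\R$.
\end{lemma}

\begin{proof}
On each segment $\im H$ is constant, so $H'$ is real. By analyticity $H'$ is real on the whole horizontal chord of $I\times J$ which contains the segment. On each vertical chord the zeros of $\im H'$ therefore accumulate at an interior point. So $\im H'\equiv0$, and $H'$ is a real constant.
\end{proof}

\section{Proofs of the main results}

\subsection{Theorem \ref{t-key}}

\emph{Step 1: reductions.} If $K$ has an interior point, a copy carries it into $B$, and we are done. So assume that $K$ has empty interior. Call $K$ \emph{flat} if $\chi(K)\subset\R$ for some univalent map $\chi$ of $\Omega$. In that case we use $\chi$ as the coordinate, so that $K\subset\R$.

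Preimages of a point under $h_{j,n}$ are close to that point. So the hypotheses survive shrinking $B$, if we also shrink $B'$ and discard finitely many $n$. After an affine change of coordinate we may assume that $B=\D_4$, $\overline B\subset\Omega$ and $0\in K$.

Let $\mathcal U$ be the compact family of univalent maps $\kappa$ of $\Omega$ with $\kappa(0)=0$ and $|\kappa'(0)|=1$. They have a common Lipschitz constant $C_1\ge1$ on $K\cup\overline{\D}_3$. If $K$ is not flat, compactness gives $\diam\im e(K)\ge c\|e\|$ for all univalent maps $e$ of $\Omega$. Taking $e=\kappa\varphi$ with $\varphi$ a copy, we get
\begin{equation}\label{osc}
\diam\im\kappa(K\cap B(x,r))\ge cr\qquad(\kappa\in\mathcal U,\ x\in K,\ r\le1).
\end{equation}
So Lemma \ref{l-avoid} applies, with one exponent $k_0$, to $\pi=\id$ and, if $K$ is not flat, to all the maps $\pi=\im\kappa/C_1$.

Put $k=k_0+2$ and use the notation of Subsection \ref{ss-near} for $h=h_{1,n}$ with $n$ large. By Lemmas \ref{l-near} and \ref{l-avoid} there is a good point $x\in K$ with $|x|<1/2$. Fix an $(x,\delta^6)$-copy $g$. Then $|g'|\asymp\delta^6$ on $\D_2$.

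\medskip
\emph{Step 2: the flat case.} Here $h$ and $g$ are real on $(-4,4)$, since they are real on a set with an accumulation point. Let $I=\lceil\delta^5/|X(x)|\rceil$ and $\Phi_i=h^ig$ for $0\le i\le I$. By Lemma \ref{l-near}, these maps send $K$ into $K$, and on $\D_2$
$$\Phi_i=x+iX(x)+O(\delta^6),\qquad|\Phi_i'|\asymp\delta^6.$$
Let $E$ be the middle third of the segment from $x$ to $x+IX(x)$, and let $z_*$ be its midpoint. The real numbers $\Phi_i(z_*)$ cross $E$ in steps of length at most $\eps$. The interval $\Phi_i(E)$ contains all real points within $c\delta^{11}$ of $\Phi_i(z_*)$. So the sets $\Phi_i(E)$ cover $E$, and $E\subset K$ by Lemma \ref{l-blend}. A small square centred at $z_*$ is a box.

From now on $K$ is not flat.

\medskip
\emph{Step 3: all steps are nearly parallel.} Let $\kappa_n\in\mathcal U$ be the positive multiple of $(g-g(0))/X(x)$. We claim that, for large $n$,
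\begin{equation}\label{parallel}
|\im(\kappa_n'(y)X(y))|\le\delta^2|\kappa_n'(y)X(y)|\qquad\text{for all good } y\in K.
\end{equation}

Suppose that this fails at $y$. Then the sine of the angle between
$$v_1=X(x)\qquad\text{and}\qquad v_2=g'(y)X(y)$$
exceeds $\delta^2$ in modulus. Let $\varphi$ be a $(y,\delta^8)$-copy. Put $\ell=|g'(y)|\delta^5\asymp\delta^{11}$, $I=\lceil\ell/|v_1|\rceil$, $J=\lceil\ell/|v_2|\rceil$, and
$$\Phi_{ij}=h^i\,g\,h^j\varphi\qquad(0\le i\le I,\ 0\le j\le J).$$
We have $J|X(y)|\le2\delta^5$ and $I|X(x)|\le2\ell$. So Lemma \ref{l-near} applies at both $y$ and $x$. It shows that $\Phi_{ij}$ is univalent on $\Omega$, sends $K$ into $K$, and satisfies $|\Phi_{ij}'|\asymp\delta^{14}$ on $\D_2$. It also gives $h^j\varphi=y+jX(y)+O(\delta^8)$. Applying $g$ and then $h^i$, we find that, uniformly on $\Omega$,
\begin{equation}\label{grid}
\Phi_{ij}=g(y)+iv_1+jv_2+O(\ell\delta^3).
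\end{equation}
Changing $i$ or $j$ by one changes $\Phi_{ij}$ by at most $\eps$.

The parallelogram $\{g(y)+sv_1+tv_2:\ 0\le s\le I,\ 0\le t\le J\}$ contains the disc of radius $\ell\delta^2/2$ about its centre $z_*$. Let $E=B(z_*,\ell\delta^2/4)\subset\D_1$. Divide each unit square of $[0,I]\times[0,J]$ into two triangles, and extend $(i,j)\mapsto\Phi_{ij}(z_*)$ affinely to every triangle. By \eqref{grid}, the resulting continuous map is within $O(\ell\delta^3)$ of the affine parametrization of the parallelogram. So it has degree $\pm1$ over $E$, and its image contains $E$.

Thus every point of $E$ is within $2\eps$ of some $\Phi_{ij}(z_*)$. But $\Phi_{ij}(E)$ contains the disc of radius $c\delta^{14}\ell\delta^2\asymp\delta^{27}$ about that point. So the sets $\Phi_{ij}(E)$ cover $E$. By Lemma \ref{l-blend}, $E\subset K$, a contradiction. This proves \eqref{parallel}.

\medskip
\emph{Step 4: segments.} Pass to a subsequence with $\kappa_n\to\kappa\in\mathcal U$. The closure of the square $Q=(-\frac18,\frac18)^2$ lies in $\kappa(\D_1)$ and in every $\kappa_n(\D_1)$. Put $K'=\kappa(K)\cap Q$. We claim that
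\begin{equation}\label{comb}
\begin{gathered}
\text{every point of $K'$ is joined to a vertical side of $Q$}\\
\text{by a horizontal segment contained in $\kappa(K)$.}
\end{gathered}
\end{equation}

Let $x_0\in K$ with $\kappa(x_0)\in Q$, and let $\pi=\im\kappa_n/C_1$. By Lemma \ref{l-avoid} there is $y_0\in K\cap B(x_0,1/N)$ with $\dist(\pi(y_0),\pi(Z))\ge2\delta$. Hence every $z\in\D_1$ with $|\pi(z)-\pi(y_0)|\le\delta$ is good.

Let $y_i=h^i(y_0)$ and $\zeta_i=\kappa_n(y_i)$, and follow this orbit until $\zeta_i$ leaves $Q$. All $y_i$ lie in $K$, and
$$\zeta_{i+1}-\zeta_i=\kappa_n'(y_i)X(y_i)(1+O(\eps)).$$
As long as the points $y_i$ are good, these steps have slope at most $2\delta^2$ in modulus, by \eqref{parallel}. Consecutive steps have ratio $1+O(\eps\delta^{-2})$, by Lemma \ref{l-near}(1), so they all point to the same side. Therefore the total change of height is at most $\delta^2$. By induction, $y_i$ remains good while $\zeta_i\in Q$.

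For fixed $n$, $|X|$ is bounded below on the compact set of good points. So the orbit does leave $Q$, through a vertical side. As $n\to\infty$ we have $\zeta_0\to\kappa(x_0)$, and the steps and slopes tend to zero. This proves \eqref{comb}.

\medskip
\emph{Step 5: the box.} Let $L=\im K'$. For each rational interval $I$ the set $\{t:\ I\times\{t\}\subset\kappa(K)\}$ is closed, and it is nowhere dense because $K$ has empty interior. By \eqref{comb} these sets cover $L$. By Baire's theorem, $L$ contains no interval. By \eqref{osc}, $L$ accumulates at $0$, and so do the heights of $K'\cap Q'$, where $Q'=(-\frac1{10},\frac1{10})^2$.

For large $n$ the map $H_{j,n}=\kappa h_{j,n}\kappa^{-1}$ sends $K'\cap Q'$ into $K'$. By \eqref{comb} and Lemma \ref{l-affine},
$$H_{j,n}(z)=z+\eps_{j,n}(\alpha_{j,n}z+\beta_{j,n})\qquad\text{on } Q,$$
where $\alpha_{j,n}\in\R$, $|\alpha_{j,n}|+|\beta_{j,n}|=1$ and $0<\eps_{j,n}\to0$. Along a subsequence $\alpha_{j,n}z+\beta_{j,n}\to Y_j(z)=\alpha_jz+\beta_j$ for every $j$.

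The orbits of $H_{j,n}$ are Euler polygons which converge to trajectories of the vector field $Y_j$. So the forward $Y_j$-trajectory of a point of $K'\cap Q'$ stays in $K'$ until it leaves $Q'$. Since $L$ contains no interval, this trajectory is horizontal. Thus $\im Y_j=0$ on $K'\cap Q'$. This set has more than one height, so $Y_j\equiv1$ or $Y_j\equiv-1$.

If both signs occur, then $\kappa^{-1}(Q')$ is a box. Suppose that $Y_j\equiv1$ for all $j$; the other case is symmetric. Then points of $K'\cap Q'$ can be moved to the right within $K'$. Choose a square $Q''\subset Q'\cap\kappa(B')$ centred at $0$. By \eqref{cover}, for large $n$ every $z\in K'\cap Q''$ has a preimage in $K'$ under some $H_{j,n}$, and this preimage is $z-\eps_{j,n}(1+o(1))$, uniformly in $z$. Taking preimages repeatedly, we get a chain in $K'$ from $z$ to the left side of $Q''$. Its steps and slopes tend to zero as $n\to\infty$. So points of $K'\cap Q''$ can also be moved to the left, and $\kappa^{-1}(Q'')$ is a box. \qed

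\subsection{Theorems \ref{t-symm} and \ref{t-covers}}

\begin{proof}[Proof of Theorem \ref{t-symm}]
An infinite non-trivial family contains distinct maps $H_n$ which converge to a non-constant map $H$. Let $O\subset U$ be open and meet $K$. Since $K$ has no isolated points, there is $a\in K\cap O$ with $H'(a)\ne0$. On a small disc $B\subset O$ about $a$, the maps $h_n=H_{n+1}^{-1}H_n$ are defined for large $n$. They are symmetries, differ from the identity and converge to it. Their images contain a fixed disc $B'$ about $a$, so \eqref{cover} holds with $m=1$. Apply Theorem \ref{t-key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-covers}]
Suppose that $(g_{1,n},\dots,g_{m,n})$, $n\ge1$, are distinct tuples as in the theorem. Since $g_{i,n}(K_i)\subset K$, Subsection \ref{ss-koebe} allows us to pass to a subsequence with the following properties. For each $i$, the maps $g_{i,n}$ are all holomorphic or all anti-holomorphic, and they converge to a map $g_i$ which is injective or constant. Moreover, either $g_{i,n}=g_i$ for all $n$, or $g_{i,n}\ne g_i$ for all $n$. Call $i$ \emph{stable} in the first case. Note that $K=\bigcup_ig_i(K_i)$.

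Not all indices are stable, because the tuples are distinct. By irredundancy, the sets $g_i(K_i)$ with stable $i$ miss a non-empty relatively open subset of $K$. The boundary in $K$ of each closed set $g_i(K_i)$ is nowhere dense in $K$. So this open subset contains a point $a$ which lies on none of these boundaries.

Let $J=\{i:\ a\in g_i(K_i)\}$. For $i\in J$ the set $g_i(K_i)$ is a neighbourhood of $a$ in $K$, so $g_i$ is injective. Choose a disc $B$ about $a$ such that $\overline B\subset g_i(V_i)$ and $K\cap B\subset g_i(K_i)$ for $i\in J$, while $B\cap g_i(K_i)=\emptyset$ for $i\notin J$. The holomorphic maps
$$h_{i,n}=g_{i,n}g_i^{-1}\qquad(i\in J)$$
are local embeddings of $K$ on $B$. They tend to the identity, and differ from it since no $i\in J$ is stable.

Let $B'$ be a smaller concentric disc. A point $z\in K\cap B'$ equals $g_{i,n}(x)$ for some $i$ and some $x\in K_i$. For large $n$, uniform convergence gives $g_i(x)\in K\cap B$. Hence $i\in J$ and $z=h_{i,n}(g_i(x))$. So \eqref{cover} holds, and $K$ is laminar by Theorem \ref{t-key}. This is a contradiction.
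\end{proof}

\subsection{Theorems \ref{t-finite} and \ref{t-lam}, Corollary \ref{c-finite}}

\begin{proof}[Proof of Theorem \ref{t-finite}]
By Lemma \ref{l-copy} and Theorems \ref{t-symm} and \ref{t-covers}, (1) implies (2) and (3).

Suppose that $(W,\psi)$ is a box of $A$. We may assume that $W\subset\Omega$. By a sub-box we mean the $\psi$-preimage of a rectangle, provided that it meets $A$. Fix a sub-box $W_0\Subset W$ and $x\in A\cap W_0$. For small real $t$ the maps $T_t=\psi^{-1}(\psi+t)$ are symmetries on $W_0$. So (2) fails.

Consider the words $u$ of a fixed large length with $x\in f_u(A)$. They satisfy $f_u(\Omega)\subset W_0$, and the finitely many closed sets $f_u(A)$ cover a neighbourhood of $x$ in $A$. So for one of them $f_u(A)\supset A\cap W_1$, where $W_1\subset W_0$ is a sub-box. Fix a sub-box $W_2\Subset W_1$ and $y\in A\cap W_2$. For small $t$ the map $g_t=T_tf_u$ sends $\Omega$ into a compact subset of $\Omega$, and
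$$A\cap W_2\subset g_t(A)\subset A.$$
Choose $n$ so large that $f_v(A)\subset W_2$ for all words $v$ of length $n$ with $y\in f_v(A)$. Then $g_t$, together with the maps $f_v$ for the remaining words $v$ of length $n$, forms an IFS with attractor $A$. An irredundant subsystem with the same attractor must contain $g_t$, since no other map covers $y$.

This gives uncountably many irredundant systems of bounded size, so (3) fails. Different maps $g_t$ have different fixed points, and only countably many of these lie in $\Prep_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-lam}]
Each of (a), (b), (c) clearly gives a box. Conversely, let $(W,\psi)$ be a box with $W\subset\Omega$ and $\psi(A\cap W)=I\times L$. If $L$ contains an interval, we have (a). If $L$ has an isolated point, shrink $W$ and translate $\psi$ so that $L=\{0\}$. Choose $u$ with $f_u(\Omega)\subset W$, and put $\chi=\psi f_u$. If $L=\{0\}$, then $\chi(A)\subset\R$ contains the interval $\chi(A\cap W)$, which is (b).

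In the remaining case, Lemma \ref{l-affine} applies to the maps $P=\chi\psi^{-1}$ and $P_j=\chi f_j\psi^{-1}$, which send $I\times L$ into itself. So they are affine with real ratios. The identity $\chi f_j=P_jP^{-1}\chi$ holds on $W$, hence on $\Omega$. Also $\chi(A)\cap\chi(W)=P(I\times L)$. This is (c).

In case (c) all multipliers are real. The same holds in case (b), because $\chi f_v\chi^{-1}$ preserves the set $\chi(A)\subset\R$, which accumulates at its fixed point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-finite}]
Totally disconnected sets are non-laminar, and the SSC implies irredundancy. So (1) follows from Theorem \ref{t-finite}. A self-similar set in the plane is self-embedded: if a copy given by a word reverses orientation, append one generator which reverses orientation. So (2) follows from Theorem \ref{t-covers}.
\end{proof}

\subsection{Theorem \ref{t-semi}}

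\begin{lemma}\label{l-window}
If $F$ satisfies the WSC, there is a disc $W\subset\Omega$, centred at a point of $A$, on which all maps of $F^*$ are symmetries of $A$.
\end{lemma}

\begin{proof}
Fix $a\in A$ and $\rho>0$ with $\overline{B(a,2\rho)}\subset\Omega$. Let $c_1>0$ be a small constant. For $\varphi\in F^*$, let $\cH(\varphi)$ be the set of univalent maps $H:\Omega\to B(a,2\rho)$ with $\|H\|\ge c_1$ and $\varphi H\in F^*$. The maps $\varphi H$ have size comparable to $\|\varphi\|$, and their images lie within $C\|\varphi\|$ of $\varphi(a)$. By the WSC, $\#\cH(\varphi)$ is bounded. Choose $\varphi_0$ for which it is maximal. For $f\in F^*$ we have $\cH(\varphi_0)\subset\cH(f\varphi_0)$, so these sets are equal.

Let $z\in B(a,\rho)$, and suppose that $\varphi=f\varphi_0$ sends $z$ into $A$. The set $\varphi(B(a,2\rho))$ contains $B(\varphi(z),c\|\varphi\|)$. By Lemma \ref{l-copy} there is a $(\varphi(z),c\|\varphi\|)$-copy $f_v$ with $\varphi(z)\in f_v(A)$. If $c_1$ was chosen small enough, independently of $\varphi$ and $z$, then $H=\varphi^{-1}f_v$ lies in $\cH(\varphi)=\cH(\varphi_0)$. Since $z\in H(A)$, we get $\varphi_0(z)\in\varphi_0H(A)\subset A$. So every $f\in F^*$ is a symmetry on $\varphi_0(B(a,\rho))$, which is a neighbourhood of $\varphi_0(a)\in A$.
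\end{proof}

\begin{proof}[Proof of Theorem \ref{t-semi}]
(1) Suppose that such maps exist. After an affine change of coordinate, $0\in A$, $\overline{\D}_4\subset\Omega$, and $h_n=e_n^{-1}\tilde e_n\to\id$ uniformly on $\D_4$. We shall construct a box. For $\varphi\in\cS$ put
$$A_\varphi=\{z\in\D_1:\ \varphi(z)\in A\}.$$
Then $A_\varphi\subset A_{e\varphi}$ for all $e\in\cS$.

Fix a small $\eta>0$ and partition the plane into half-open squares of diameter $\eta^2$. Choose $\varphi_0\in\cS$ such that $A_{\varphi_0}$ meets as many squares as possible. Then
\begin{equation}\label{same}
\text{all the sets $A_{e\varphi_0}$, $e\in\cS$, meet the same squares.}
\end{equation}
Below, constants do not depend on $\eta$, $\varphi_0$ or $n$, and $n$ is large in terms of $\eta$ and $\varphi_0$.

Apply Subsection \ref{ss-near} to $h=h_n$. By Lemma \ref{l-avoid}, for a suitable fixed $k$ there is a good point $x\in A$. Put $\tau=X(x)$ and $r=|\tau|/(\eta\|\varphi_0\|)$. For large $n$ we have $r\le\delta^6$ and $\delta^3\le\eta$. Let $g\in F^*$ be an $(x,r)$-copy, and put
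$$\varphi=g\varphi_0,\qquad y_0=\varphi(0)\in A,\qquad\rho=|\varphi'(0)|\asymp|\tau|/\eta.$$
Then $B(y_0,\rho/4)\subset\varphi(\D_1)\subset B(x,\delta^6)$.

Let $y\in A\cap B(y_0,\rho/8)$. By Lemma \ref{l-near}, $h$ is univalent on $B(x,\delta^5)$ and
$$h^{\pm1}(y)=y\pm\tau+O(\delta^3|\tau|)\in B(y_0,\rho/4).$$
Write $h^{\pm1}(y)=\varphi(z_\pm)$ with $z_\pm\in\D_1$. Since $e_nh=\tilde e_n$, we have
$$e_n\varphi(z_+)=\tilde e_n(y)\in A,\qquad\tilde e_n\varphi(z_-)=e_n(y)\in A.$$
By \eqref{same}, both points $z_\pm$ are within $\eta^2$ of $A_\varphi$. Hence $\dist(y\pm\tau,A)\le C\eta^2\rho$. Applying this at most $C/\eta$ times, we get
\begin{equation}\label{almost}
\dist\Big(y+s\rho\frac{\tau}{|\tau|},A\Big)\le C\eta\rho\qquad\text{for } y\in A\cap B\Big(y_0,\frac{\rho}{32}\Big),\ -\frac1{32}\le s\le\frac1{32}.
\end{equation}

Let $W$ be the disc of Lemma \ref{l-window} and $b$ its centre. Let $f\in F^*$ be a $(y_0,\rho/32)$-copy, and put
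$$\chi_\eta=\frac{|\tau|}{\rho\tau}\,(f-f(b)).$$
Since $\|\chi_\eta\|\asymp1$, along a sequence $\eta\to0$ these maps converge to a univalent map $\chi$. Let $Q\Subset\chi(W)$ be a square centred at $0$ of side at most $1/32$.

Suppose that $z\in A\cap W$, that $s$ is real, and that $\chi(z)$ and $\chi(z)+s$ lie in $Q$. Apply \eqref{almost} to $y=f(z)$. For small $\eta$ it gives points $z_\eta\in W$ with $f(z_\eta)\in A$ and $\chi_\eta(z_\eta)\to\chi(z)+s$. As $f$ is a symmetry on $W$, we have $z_\eta\in A$. Hence $\chi(z)+s\in\chi(A)$. So $\chi^{-1}(Q)$ is a box, a contradiction.

(2) If $e(A)$ meets $B(x,r)$ and $r\le\|e\|\le2r$, then $(e-x)/r$ lies in a fixed compact family of univalent maps. If the number of such $e\in\cS$ were unbounded, there would be distinct ones whose normalizations are arbitrarily close. This contradicts (1).

(3) Let $A_G=A$. If $f_u$ is a small enough copy, then $f_u(\Omega)\subset\Omega_G$ and $g_wf_u\in\cS$ for all $w$. The assignment $g_w\mapsto g_wf_u$ is injective, $g_wf_u(A)\subset g_w(A)$, and $\|g_wf_u\|\asymp\|g_w\|$. So (3) follows from (2).
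\end{proof}

\subsection{Theorem \ref{t-crit}}

(I)$\Rightarrow$(III). By Theorem \ref{t-semi}(3), $G$ also satisfies the WSC. So it is enough to prove the first half of (III). Fix a compact neighbourhood $E\subset\Omega_G$ of $A$ and a small $\theta>0$. For a word $w$, possibly empty, put
$$\mathcal V(w)=\{g_w^{-1}f_v:\ v\in\Sigma(\theta\|g_w\|),\ f_v(A)\cap g_w(A)\ne\emptyset\}.$$
By \eqref{stop} and Koebe's theorem, $\theta$ can be chosen so that $f_v(\Omega_F)\subset g_w(E)$ for all these $v$ and $w$. So each $H\in\mathcal V(w)$ is a univalent map $\Omega_F\to E$ with $\|H\|\asymp1$. By the WSC, $\#\mathcal V(w)$ is bounded. The sets $H(A)$, $H\in\mathcal V(w)$, cover $A$.

Let $\mathcal C$ consist of all sets $S$, contained in some $\mathcal V(w)$, such that the sets $H(A)$, $H\in S$, cover $A$ and no proper subset of $S$ has this property. We claim that $\mathcal C$ is finite.

Otherwise there are distinct sets $S_n=\{H_{1,n},\dots,H_{m,n}\}\subset\mathcal V(w_n)$ in $\mathcal C$ such that each $H_{j,n}$ converges to a univalent map $H_j$. The sets $H_j(A)$ cover $A$. Let $J$ be the set of those $j$ for which $A\cap H_j(A)$ has non-empty interior in $A$. The other sets $A\cap H_j(A)$ are nowhere dense in $A$, so already the closed sets $H_j(A)$, $j\in J$, cover $A$.

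Fix $j\in J$. Choose a small copy $f_u$ such that $f_u(A)\subset H_j(A)$, $f_u(\Omega_F)\subset H_j(\Omega_F)$, and $g_wf_u\in\cS$ for all $w$. Then $H_j^{-1}f_u\in\cS$. Since $g_{w_n}H_{j,n}\in F^*$, both of the maps
$$e_n=g_{w_n}f_u,\qquad\tilde e_n=(g_{w_n}H_{j,n})(H_j^{-1}f_u)$$
lie in $\cS$. Moreover, $e_n^{-1}\tilde e_n=f_u^{-1}H_{j,n}H_j^{-1}f_u\to\id$. By Theorem \ref{t-semi}(1), $H_{j,n}=H_j$ for large $n$. By the minimality of $S_n$ we get $S_n=\{H_j:\ j\in J\}$ for all large $n$. This contradiction proves the claim.

The empty word $w$ gives a set $S_0\in\mathcal C$ contained in $F^*$. Next let $S\in\mathcal C$, $S\subset\mathcal V(w)$ and $g_i\in G$. The sets $f_v(A)$ with $g_w^{-1}f_v\in S$ cover $g_w(A)$, which contains $g_{wi}(A)$. Since $\|g_{wi}\|\le\|g_w\|$, each of them is a union of sets $f_{vv'}(A)$ with $vv'\in\Sigma(\theta\|g_{wi}\|)$. Those which meet $g_{wi}(A)$ give maps $H'=g_{wi}^{-1}f_{vv'}\in\mathcal V(wi)$. The sets $H'(A)$ cover $A$, and
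$$g_iH'=(g_w^{-1}f_v)f_{v'}.$$
A minimal subfamily which still covers $A$ is the required $S'$.

\medskip
(III)$\Rightarrow$(II). For each pair $(S,g)$ fix one set $S'$. Starting from $S_0$ and reading $w$ from left to right, we obtain sets $S_w\in\mathcal C$. By \eqref{step} and induction, $g_wH\in F^*$ for all $H\in S_w$. Take for $\cH$ the union of the members of $\mathcal C$.

\medskip
(II)$\Rightarrow$(I). If $g_wH\in F^*$, then $g_w(\Omega_G)$ meets $A_F$. Along the prefixes $w$ of a code of $x\in A_G$, these sets shrink to $x$. So $A_G\subset A_F$. The other inclusion is symmetric.

\medskip
(III)$\Rightarrow$(IV). Let $x=g_u(\beta)$, where $\beta$ is the fixed point of $g_w$. Since $\mathcal C$ is finite, $S_{uw^k}=S_{uw^{k+l}}=:S$ for some $k\ge0$ and $l\ge1$. By \eqref{step}, each $H'\in S$ satisfies $g_w^lH'=Hf_v$ for some $H\in S$ and some $v$. The self-map $H'\mapsto H$ of the finite set $S$ has a periodic point. Hence
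$$g_w^{n}H=Hf_{\tilde v}$$
for some $H\in S$, some $n\ge1$ and some word $\tilde v$. This word is not empty, since $g_w^n\ne\id$. So $H(\beta_{\tilde v})$ is fixed by $g_w^n$, and equals $\beta$. As $g_ug_w^kH\in F^*$, we get $x=g_ug_w^kH(\beta_{\tilde v})\in\Prep_F$. The other inclusion is symmetric.

\medskip
(IV)$\Rightarrow$(I). Take closures. \qed

\subsection{Theorem \ref{t-germ}}
Let $\lambda=p'(\beta)$. Choose a disc $D\subset\Omega$ about $\beta$ on which $p$ is a univalent local embedding with $p(D)\subset D$. Fix a code of $\beta$, and let $v(r)$ be its prefix in $\Sigma(r)$. Put
$$e_j=p^jf_{v(r|\lambda|^{-j})}\qquad(0\le j\le l_F),$$
where $l_F$ is chosen below. If $r$ is small enough, then $e_j\in\cS$, $\beta\in e_j(A)$ and $cr/2\le\|e_j\|\le2r$, with the constant $c$ of \eqref{stop}. By Theorem \ref{t-semi}(2), the number of maps with these three properties has a bound which depends only on $F$. Take this bound as $l_F$.

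Then $e_j=e_{j+l}$ for some $j$ and some $1\le l\le l_F$. The word $v=v(r|\lambda|^{-j-l})$ is a prefix of $v(r|\lambda|^{-j})$. Write the latter as $v\tilde v$. Then $f_vf_{\tilde v}=p^lf_v$, and $\tilde v$ is not empty since $p^l\ne\id$. The domain $f_v(\Omega)$ contains $\beta$, so this is the required conjugacy. For the last statement take $p=g_w$. \qed

\subsection{Theorem \ref{t-ex}}
Both examples live on $\Omega=\D_2$ and use the same mechanism. Let $q(z)=z/16$. For a univalent map $s$, put
$$T=s^{-1}q,\qquad F_2=\{s,\ Ts,\ T^2,\ T^3\}.$$
Since $q=sT$, we have
$$qs=s(Ts),\qquad q(Ts)=sT^2s,\qquad qT^2=sT^3,\qquad qT^3=sT^2T^2.$$
So $qf\in F_2^*$ for every $f\in F_2$. Let $F=F_1\cup F_2$, and suppose that a contraction $p$ satisfies
\begin{equation}\label{push}
\text{for every } f\in F_1^* \text{ there is } \hat f\in F_1^* \text{ with } pf=\hat fq.
\end{equation}
Then $pf_1f_2\in F^*$ for all $f_1\in F_1^*$ and $f_2\in F_2$. The sets $f_1f_2(A_F)$ have a dense union in $A_F$. Hence $p(A_F)\subset A_F$, and $F\cup\{p\}$ has attractor $A_F$.

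\medskip
(a) Let $F_1=\{a\}$, where $a(z)=\alpha z$ and $0<|\alpha|<1/4$. Let $p=aq$, so that \eqref{push} holds. Let $s$ range over a small ball about $s_0(z)=(1-z)/4$ in the space of bounded holomorphic functions on $\D_3$. For $s=s_0$,
$$T=1-\frac z4,\qquad Ts=\frac{15+z}{16},\qquad T^2=\frac34+\frac z{16},\qquad T^3=\frac{13}{16}-\frac z{64}.$$
So $F$ is a holomorphic IFS whose Lipschitz constants have sum less than $1$. Its attractor has zero length, and is therefore a Cantor set.

The multiplier $\lambda_v(\alpha,s)$ of $f_v$ is holomorphic in $(\alpha,s)$, also at $\alpha=0$. By Baire's theorem, it suffices to show that $\lambda_v\not\equiv(\alpha/16)^l$ for each $v$ and each $l\ge1$.

Suppose that this identity holds. Comparing orders of vanishing at $\alpha=0$, we see that $v$ contains the letter $a$ exactly $l$ times. It also contains other letters, since $a^l$ has multiplier $\alpha^l$. After a cyclic permutation of $v$, we have $f_v=b_1a^{n_1}\cdots b_ka^{n_k}$, where $n_i\ge1$ and each $b_i$ is a non-empty word in $F_2$. Dividing by $\alpha^l$ and letting $\alpha\to0$, we get
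\begin{equation}\label{prod}
b_1'(0)\cdots b_k'(0)=16^{-l}\qquad\text{for all } s.
\end{equation}

Take $s=s_0$, and write each $b_i$ in terms of $s$, $q$ and $s^{-1}$. Let $E\subset[0,1]$ be the finite set of inputs of $s$ and outputs of $s^{-1}$ which occur in computing the points $b_i(0)$. By the chain rule, the product in \eqref{prod} is a power of $16$ times $\prod_{x\in E}s'(x)^{\nu(x)}$. Here $\nu(x)$ counts the occurrences of $x$ as an input of $s$, minus its occurrences as an output of $s^{-1}$.

All outputs of $s^{-1}$ lie in $T([0,1])=[3/4,1]$, so $0$ is not among them. All inputs of $s$ have the form $b(0)$ with $b\in F_2^*$. They differ from $1$, because $f(x)=1$ with $f\in F_2$ and $x\in[0,1]$ forces $x=1$. The first operation applied to $0$ in $b_1$ is either $s$, with input $0$, or $T$, with output $1$. Hence $\nu(x_0)\ne0$ for $x_0=0$ or $x_0=1$.

Take a polynomial $P$ which vanishes on $E$, such that $P'$ vanishes on $E\setminus\{x_0\}$ but not at $x_0$. Replacing $s_0$ by $s_0+tP$, with $t\ne0$ small, leaves all the orbits unchanged and changes the product. This contradicts \eqref{prod}.

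\medskip
(b) Put $M=1001$ and
$$F_1=\Big\{\frac{16z+d}{M}:\ d\in\Z,\ |d|\le985\Big\},\qquad p(z)=\frac{z+500}{M},\qquad s(z)=\mu(i-z),$$
where $\mu$ is non-real and close to $1/4$. The fixed point of $p$ is $1/2$. The squares of the ratios of $F$ have sum less than $0.6$, so $A_F$ has zero area. Since $\mu\notin\R$, Theorem \ref{t-lam} shows that $A_F$ is non-laminar.

We check \eqref{push}. A word of length $n$ in $F_1$ gives a map $f(z)=(16/M)^nz+t$ with $t\in M^{-n}\Z$ and $|t|\le1$. Then
$$pf(z)=(16/M)^{n+1}q(z)+p(t),\qquad p(t)\in M^{-n-1}\Z,\qquad|p(t)|<0.51.$$
So we need integers $|d_k|\le985$ with $p(t)=\sum_{k=0}^nd_k16^kM^{-k-1}$. As $16$ is invertible modulo $M$, we can choose $d_n,\dots,d_1\in[-500,500]$ in turn so that each choice removes one factor $M$ from the denominator of the remainder. The last remainder is $d_0/M$ with $d_0\in\Z$ and $|d_0|/M<0.53$. This proves \eqref{push}.

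Let $\Delta$ be the closed triangle with vertices $-1,1,i$. The maps of $F_1$ send $\Delta$ into itself, and so does $Ts$, which is the homothety with centre $i$ and ratio $1/16$. For $\mu=1/4$ we have $T(z)=i-z/4$. Then $T^2(\Delta)$, $T^3(\Delta)$ and $s(\Delta)$ lie in the interior of $\Delta$, except for the vertex $s(i)=0$. This remains true for $\mu$ near $1/4$. Hence $A_F\subset\Delta$, and $f(A_F)\cap\R\subset\{0\}$ for all $f\in F_2$.

Take any code of $x_0=1/2$, and let $x_k\in A_F$ be the preimage of $x_0$ under its prefix of length $k$. If $x_k$ is real and non-zero, the next letter lies in $F_1$, and $x_{k+1}=(Mx_k-d)/16$. By induction, $x_k$ is a rational number with exact denominator $2^{4k+1}$. So the points $x_k$ are distinct, and the code is not eventually periodic. Therefore $1/2\notin\Prep_F$. \qed

\end{document}
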